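\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fraq}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

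\begin{document}

\title{Crystalline cohomology of isolated complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bhatt's theorem that an isolated toric singularity, or a cone of low degree, makes the crystalline cohomology of a proper lci variety infinitely generated. The proof is a calculation with the $p^{\mathrm{th}}$ powers of the coordinate vector fields on a divided power envelope. It applies to every isolated lci singularity, in every positive characteristic.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and write $W=W(k)$. The crystalline cohomology groups of a smooth proper $k$-variety are finitely generated over $W$ \cite{BO}. Bhatt \cite{Bhatt} discovered that very mild singularities destroy this finiteness: it fails for any proper lci variety having either an isolated toric singularity, or a singularity that is a cone over a smooth hypersurface of low degree prime to $p$. The purpose of this note is to treat both cases by one elementary argument, in which the type of the singularity plays no role:

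\begin{theorem*}
Let $X$ be an lci $k$-scheme of finite type, and let $x \in X$ be an isolated singular point. Set $d=\dim(\calO_{X,x})$ and $N=\dim_k(\fram_x/\fram_x^2)$, so that $d<N$. Then, both for $i=d$ and for $i=N$:
\begin{enumerate}
\item The $k$-vector space $H^i_\crys(X/k)$ is infinite dimensional.
\item At least one of the $k$-vector spaces $H^i_\crys(X/W)/p$ and $H^{i+1}_\crys(X/W)[p]$ is infinite dimensional.
\end{enumerate}
\end{theorem*}

Here $X$ may be proper, and may have other singularities, isolated or not. The precise forms of Bhatt's theorem, namely \cite[Examples 3.5, 3.6, 3.12 and 3.13]{Bhatt}, are read off in \S\ref{ss:examples}.

The proof in \cite{Bhatt}, which is the only earlier one that we know, rests on the comparison of crystalline cohomology with derived de Rham cohomology from \cite{BhattddR}. The latter theory carries a conjugate filtration, and the problem is to split it near $x$. This is done with a lift of Frobenius modulo $p^2$ in the toric case, and with an estimate on the weights of the Jacobian ring for cones. Zdanowicz \cite{Zdanowicz} applied the first method to canonical surface singularities, and showed that it is unavailable for ordinary double points of dimension $\geq 4$. Its scope is in fact narrow: by work of Kawakami and Takamatsu \cite{KT}, the threefold ordinary double point is the only normal isolated lci singularity of dimension $\geq 3$ on which Frobenius lifts.

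We use no derived de Rham theory, cotangent complexes, lifts of Frobenius or weight estimates. Near $x$, crystalline cohomology is computed by the Koszul complex of the partial derivatives $\partial_1,\dots,\partial_N$ acting on a divided power envelope $D$. Our main observation is that
\[ D \simeq k[\partial_1,\dots,\partial_N] \otimes_{k[\partial_1^p,\dots,\partial_N^p]} G \]
for an explicit graded module $G$ on which each $\partial_i^p$ lowers degrees by one. We may therefore replace $(D,\partial_i)$ with $(G,\partial_i^p)$. The new Koszul complex is visibly an infinite direct sum, and almost every summand has non-zero cohomology supported at $x$.

\subsection*{Organisation of this note} The classical facts that we need are recalled in \S\ref{sec:review}. The local calculation occupies \S\ref{sec:koszul}. We deduce the theorem in \S\ref{ss:proof}, and specialise it to Bhatt's examples in \S\ref{ss:examples}.

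\subsection*{Notation} Set $W_m=W/p^m$ and $\N=\{0,1,2,\dots\}$. Sheaves are Zariski sheaves. Divided powers are written $\gamma_n$, with $\gamma_n=0$ for $n<0$, and are compatible with those on $(p)$. A singular closed point $x$ is \emph{isolated} if $U-\{x\}$ is smooth for some open $U \ni x$. Given commuting endomorphisms $\theta=(\theta_1,\dots,\theta_N)$ of a module $M$, we write $\Kos(M;\theta)$ for the complex $M \otimes_\Z \wedge^*(\Z^N)$, placed in degrees $0,\dots,N$, with differential $\sum_i \theta_i \otimes (e_i \wedge -)$. Results in \cite{Bhatt} are numbered as in the arXiv version.

\subsection*{Acknowledgements} The overall plan, which is to find infinitely many summands supported at $x$ and to globalise by Mayer--Vietoris, is Bhatt's. The complexes $K_n$ below are models for the shifted wedge powers of the cotangent complex that he uses, and Proposition \ref{prop:pieces} parallels \cite[Lemma 2.1]{Bhatt}. The passage from $k$ to $W$ also follows \cite{Bhatt}. The idea of computing the de Rham cohomology of a connection from the Koszul complex of its $p$-curvature is due to Ogus \cite{Ogus}, and was developed by Ogus and Vologodsky \cite{OV}; Proposition \ref{prop:key} is an instance of it that can be checked by hand. No result of these papers is used in our proofs.

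\section{Review of divided power de Rham complexes}
\label{sec:review}

For a $k$-scheme $X$, let $\calC_{X/W_m}=\R u_* \calO_{X/W_m}$, where $u$ is the projection from the crystalline topos to the Zariski topos, and let $\calC_{X/W}=\R\lim_m \calC_{X/W_m}$. The hypercohomology of these complexes over an open subset of $X$ is the crystalline cohomology of that subset. We need only the following foundational facts; see \cite[3.20, 3.21 and 7.1]{BO}.

\begin{theorem}[Berthelot]
\label{thm:berthelot}
Let $m \geq 1$.
\begin{enumerate}
\item The divided power envelope of $(p,y_1,\dots,y_r) \subset W_m[y_1,\dots,y_r]$ is the divided power polynomial algebra $W_m\langle y_1,\dots,y_r\rangle$. Divided power envelopes commute with flat extension of the ambient ring.
\item If a $k$-scheme $U$ is closed in a smooth $W_m$-scheme $Y$, with divided power envelope $\calD$, then there is a natural isomorphism $\calC_{U/W_m} \simeq \calD \otimes_{\calO_Y} \Omega^*_{Y/W_m}$.
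\end{enumerate}
\end{theorem}

We apply this to an embedding of the smallest possible dimension.

\begin{construction}
\label{cons:chart}
Let $x$ be a closed point of an lci $k$-scheme $X$ of finite type. Let $d$ and $N$ be the dimension and the embedding dimension of $\calO_{X,x}$, and set $r=N-d$; thus $r \geq 1$ exactly when $x$ is singular. Embed a neighbourhood of $x$ in some $\A^M$, and choose $M-N$ of its equations with independent differentials at $x$. Near $x$, these cut out a smooth scheme $\Spec(P)$ of dimension $N$. After shrinking it, we may assume:
\begin{enumerate}
\item There are \'etale coordinates $t_1,\dots,t_N \in P$, with dual derivations $\partial_1,\dots,\partial_N$.
\item An open neighbourhood of $x$ in $X$ has the form $U=\Spec(P/(f_1,\dots,f_r))$, where the $f_j$ form a regular sequence and vanish to order at least two at $x$.
\item The map $k[y_1,\dots,y_r] \to P$ given by $y_j \mapsto f_j$ is flat. (It is flat at $x$ by (2), and flatness is an open condition.)
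\item If $x$ is an isolated singular point, then $U-\{x\}$ is smooth.
\end{enumerate}
Let $D$ be the divided power envelope of $(f_1,\dots,f_r) \subset P$. The $\partial_i$ extend to commuting derivations of $D$, with $\partial_i \gamma_n(f_j)=\gamma_{n-1}(f_j)\,\partial_i f_j$. Let $P^p \subset P$ be the subring of $p^{\mathrm{th}}$ powers, and set
\[ R=P^p/(f_1^p,\dots,f_r^p), \qquad u_\alpha=\prod_{j=1}^r \gamma_{p\alpha_j}(f_j) \in D \quad \text{for } \alpha \in \N^r. \]
Raising to the $p^{\mathrm{th}}$ power is a ring isomorphism $\calO(U) \simeq R$. We use it to identify $U$ with $\Spec(R)$, and write $\fram \subset R$ for the maximal ideal of $x$.
\end{construction}

\begin{lemma}
\label{lem:basis}
The ring $D$ is a free $R$-module on the elements $t^a u_\alpha$, where $a \in \{0,\dots,p-1\}^N$ and $\alpha \in \N^r$. The $\partial_i$ are $R$-linear, and $\calC_{U/k}$ is represented by the complex of sheaves associated to the complex of $R$-modules $\Kos(D;\partial)$.
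\end{lemma}
\begin{proof}
Theorem \ref{thm:berthelot} (1) gives $D=P \otimes_{k[y]} k\langle y\rangle$. In $k\langle y\rangle$, we have $y_j^p=0$ and
\begin{equation}
\label{eq:digits}\tag{*}
\gamma_{pn+b}(y_j)=y_j^b\,\gamma_{pn}(y_j)/b! \qquad \text{for } 0 \leq b<p.
\end{equation}
Hence $D$ is free over $P/(f_1^p,\dots,f_r^p)$ on the $u_\alpha$. As $P$ is free over $P^p$ on the $t^a$, the first claim follows. The $\partial_i$ are $R$-linear since they kill $p^{\mathrm{th}}$ powers. The last claim is Theorem \ref{thm:berthelot} (2), because $D[1/g]=D[1/g^p]$ for $g \in P$.
\end{proof}

The next lemma is standard, and is needed only for the statements over $W$.

\begin{lemma}
\label{lem:modp}
The complex $\calC_{U/W}$ has no cohomology sheaves in degrees $>N$. For every $i$, there is an exact sequence
\[ 0 \to H^i_\crys(X/W)/p \to H^i_\crys(X/k) \to H^{i+1}_\crys(X/W)[p] \to 0. \]
\end{lemma}
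\begin{proof}
Lift $P$ to \'etale $W_m[t]$-algebras $P_m$, and lift the $f_j$, compatibly in $m$. The resulting map $W_m[y] \to P_m$ of flat $W_m$-algebras is flat modulo $p$, hence flat. The envelope of $U$ in $\Spec(P_m)$ is thus $D_m=P_m \otimes_{W_m[y]} W_m\langle y\rangle$, which is $W_m$-flat and satisfies $D_{m+1}/p^m=D_m$. So $\calC_{U/W}$ is represented by the inverse limit of the complexes of sheaves associated to $D_m \otimes \Omega^*_{P_m/W_m}$. This limit lies in degrees $0,\dots,N$, is $p$-torsion free, and reduces modulo $p$ to the complex for $m=1$. Such open sets $U$ cover $X$, so the natural map $\calC_{X/W} \otimes^{\mathrm{L}}_W k \to \calC_{X/k}$ is an isomorphism. Now take cohomology.
\end{proof}

\section{Some facts about Koszul complexes}
\label{sec:koszul}

We keep the notation of Construction \ref{cons:chart}. Consider the graded $R$-module
\[ G=\bigoplus_{n \geq 0} G_n \subset D, \qquad G_n=\bigoplus_{|\alpha|=n} R\,u_\alpha. \]
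Let $s_j:G \to G$ be the $R$-linear map that lowers the index $\alpha_j$ of $u_\alpha$ by one, and kills $u_\alpha$ if $\alpha_j=0$. We first compute the $p$-curvature of $D$.

\begin{lemma}
\label{lem:pcurv}
The operator $\partial_i^p$ on $D$ is $P$-linear. It preserves $G$, and acts there as
\[ \psi_i:=\sum_{j=1}^r (\partial_i f_j)^p\, s_j. \]
\end{lemma}
\begin{proof}
The $p^{\mathrm{th}}$ power of a derivation is a derivation. Since $\partial_i^p$ kills the coordinates, it kills $P$, and is therefore $P$-linear. By the Leibniz rule, it remains to show that $\partial_i^p\gamma_n(f)=(\partial_i f)^p\gamma_{n-p}(f)$ for $f=f_j$. Induction on $q$ gives Fa\`a di Bruno's formula
\[ \partial_i^q\gamma_n(f)=\sum_{\pi}\gamma_{n-|\pi|}(f)\prod_{B \in \pi}\partial_i^{|B|}f, \]
where $\pi$ runs over the partitions of a set with $q$ elements, and $|\pi|$ is the number of blocks. Take this set to be $\Z/p$. The summand is constant on the orbits of translation, so only the translation invariant partitions contribute in characteristic $p$. The blocks of an invariant partition all have the same size, so there are just two of these. The partition with one block contributes $\gamma_{n-1}(f)\,\partial_i^pf=0$, and the partition into singletons contributes $\gamma_{n-p}(f)(\partial_if)^p$.
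\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}
\label{prop:key}
There is an $R$-linear homotopy equivalence $\Kos(D;\partial) \simeq \Kos(G;\psi)$.
\end{proposition}
\begin{proof}
Let $S=k[z_1,\dots,z_N]$ act on $D$ by $z_i=\partial_i$, and let its subring $S_0=k[z_1^p,\dots,z_N^p]$ act on $G$ by $z_i^p=\psi_i$. Set $\tau=(t_1\cdots t_N)^{p-1}$. By Lemma \ref{lem:pcurv}, the map $G \to D$ given by $g \mapsto \tau g$ is $S_0$-linear. It therefore extends to a map
\[ \mu:S \otimes_{S_0} G \to D, \qquad z^a \otimes g \mapsto \partial^a(\tau g), \]
which is linear over both $S$ and $R$.

We claim that $\mu$ is bijective. Its source is free over $R$ on the $z^a \otimes u_\alpha$ with $a \in \{0,\dots,p-1\}^N$. By \eqref{eq:digits}, each $\partial_i u_\alpha$ is a $P$-linear combination of the $u_\beta$ with $|\beta|<|\alpha|$. Hence
\[ \mu(z^a \otimes u_\alpha) \equiv \partial^a(\tau)\,u_\alpha=\Big(\prod_{i=1}^N \frac{(p-1)!}{(p-1-a_i)!}\,t_i^{p-1-a_i}\Big)u_\alpha \quad \text{modulo } \sum_{|\beta|<|\alpha|}P\,u_\beta. \]
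Up to non-zero scalars, the elements on the right form the basis of Lemma \ref{lem:basis}. So $\mu$ is bijective on the graded pieces of the increasing filtrations by $|\alpha|$, which proves the claim.

We now have
\[ \Kos(D;\partial) \simeq \Kos(S;z) \otimes_{S_0} G \qquad \text{and} \qquad \Kos(G;\psi)=\Kos(S_0;z^p) \otimes_{S_0} G. \]
Both $\Kos(S;z)$ and $\Kos(S_0;z^p)$ are free resolutions over $S_0$ of the module $k=S_0/(z_1^p,\dots,z_N^p)$, placed in degree $N$. They are thus homotopy equivalent over $S_0$, and tensoring with $G$ finishes the proof.
\end{proof}

As each $\psi_i$ maps $G_n$ to $G_{n-1}$, we have $\Kos(G;\psi)=\bigoplus_{n \geq 0}K_n$, where
\[ K_n=\Big(G_n \to G_{n-1} \otimes \wedge^1(\Z^N) \to \cdots \to G_{n-N} \otimes \wedge^N(\Z^N)\Big) \]
is a complex of finite free $R$-modules in degrees $0,\dots,N$. To find its cohomology, we use a standard depth argument.

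\begin{lemma}
\label{lem:depth}
Let $B$ be a Cohen--Macaulay local ring of dimension $d$. Let $L=(L^0 \to \cdots \to L^N)$ be a complex of non-zero finite free $B$-modules whose differentials vanish modulo the maximal ideal, and whose cohomology has finite length. Then $H^N(L) \neq 0$, and the least $e$ with $H^e(L) \neq 0$ is $d$.
\end{lemma}
\begin{proof}
The module $H^N(L)$ surjects onto the reduction of $L^N$ modulo the maximal ideal, so it is non-zero. For the rest, we use induction on $d$. If $d=0$, then the socle of $L^0$ is non-zero and consists of cocycles, so $e=0$. If $d>0$, choose a non-zerodivisor $b$ in the maximal ideal. The long exact sequence for multiplication by $b$ shows that $L/bL$ satisfies the hypotheses over $B/b$, that it has no cohomology below degree $e-1$, and that $H^{e-1}(L/bL)$ is the kernel of $b$ on $H^e(L)$. This kernel is non-zero, as $H^e(L)$ is non-zero of finite length. Hence $e-1=d-1$.
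\end{proof}

\begin{proposition}
\label{prop:pieces}
Assume that $x$ is an isolated singular point, and let $n \geq N$. Then:
\begin{enumerate}
\item The localisation of $K_n$ at any prime $\fraq \neq \fram$ is acyclic.
\item Both $H^d(K_n)$ and $H^N(K_n)$ are non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
The differential of $\Kos(G;\psi)$ is $\sum_j s_j \otimes (v_j \wedge -)$, where $v_j=\sum_i(\partial_if_j)^p e_i \in R^N$.
\begin{enumerate}
\item The scheme $U$ is smooth of dimension $N-r$ near $\fraq$. By the Jacobian criterion, $v_1,\dots,v_r$ are part of a basis of $R_\fraq^N$. In this basis,
\[ \Kos(G;\psi)_\fraq \simeq \Kos(G_\fraq;s_1,\dots,s_r) \otimes \wedge^*(\Z^d), \]
with zero differential on the second factor. The first factor is the tensor product over $R_\fraq$ of $r$ copies of the two-term complex given by the lowering operator on $\bigoplus_{\N} R_\fraq$. That operator is split surjective, and its kernel is the $0^{\mathrm{th}}$ summand. So the cohomology of $\Kos(G;\psi)_\fraq$ is $(G_0)_\fraq \otimes \wedge^*(\Z^d)$, and all of it comes from $K_0,\dots,K_d$. But $n \geq N>d$.
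\item Every term of $K_n$ is non-zero, since $r \geq 1$ and $n \geq N$. The $v_j$ vanish modulo $\fram$, since the $f_j$ vanish to order at least two at $x$. The cohomology of $K_n$ has finite length by (1). Now apply Lemma \ref{lem:depth} over the complete intersection $R_\fram \simeq \calO_{X,x}$. \qedhere
\end{enumerate}
\end{proof}

\section{Global consequences}
\label{sec:global}

\subsection{Proof of the theorem}
\label{ss:proof}

Choose $U$ as in Construction \ref{cons:chart}, and let $i \in \{d,N\}$. Let $\calK$ be the complex of sheaves on $U$ associated to $\bigoplus_{n \geq N}K_n$. By Lemma \ref{lem:basis} and Proposition \ref{prop:key}, it is a direct summand of $\calC_{U/k}$. As $U$ is affine, we obtain a subspace
\[ V:=H^i(U,\calK)=\bigoplus_{n \geq N}H^i(K_n) \subset H^i_\crys(U/k), \]
which is infinite dimensional by Proposition \ref{prop:pieces} (2). By Proposition \ref{prop:pieces} (1), the complex $\calK$ is acyclic on $U-\{x\}$, so every $v \in V$ restricts to zero there. In the Mayer--Vietoris sequence
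\[ H^i_\crys(X/k) \to H^i_\crys(U/k) \oplus H^i_\crys((X-\{x\})/k) \to H^i_\crys((U-\{x\})/k), \]
the image of the first map therefore contains $V \oplus 0$. This proves (1), and (2) follows by Lemma \ref{lem:modp}. \qed

\subsection{Examples}
\label{ss:examples}

We now recover the statements of \cite{Bhatt}. In each example, $X$ is a proper lci $k$-scheme.

\begin{example}
Suppose that $X$ has an isolated toric singularity of embedding dimension $N$. The theorem shows that $H^N_\crys(X/k)$ is infinite dimensional, and that $H^N_\crys(X/W)$ or $H^{N+1}_\crys(X/W)[p]$ is not finitely generated over $W$. This is \cite[Example 3.6]{Bhatt}. More generally, \cite[Proposition 3.1]{Bhatt} treats isolated singularities on which Frobenius lifts. It gives conclusions (1) and (2) in degree $N$ and in some unspecified lower degree, which is positive if $d>0$. By the theorem, one can always take that degree to be $d$.
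\end{example}

\begin{example}
Let $X$ be a nodal curve with at least one node, so $d=1$ and $N=2$. Then $H^1_\crys(X/k)$ and $H^2_\crys(X/k)$ are infinite dimensional, as is one of $H^1_\crys(X/W)/p$ and $H^2_\crys(X/W)[p]$. The remaining assertion of \cite[Example 3.5]{Bhatt} is that $H^2_\crys(X/W)/p$ is infinite dimensional. This follows from part (2) of the theorem once we know that $H^3_\crys(X/W)=0$, a vanishing that Bhatt credits to de Jong, and which we prove in the same way. Apply Lemma \ref{lem:modp} at every closed point of $X$. It shows that $\calH^q(\calC_{X/W})$ vanishes for $q>2$, and is supported at the nodes for $q=2$. As $X$ has dimension one, $H^a(X,\calH^q(\calC_{X/W}))=0$ whenever $a+q=3$, as required.
\end{example}

\begin{example}
Suppose that the henselisation of $X$ at $x$ is that of the affine cone over a smooth hypersurface of degree $\geq 2$ in $\P^{N-1}$, at its vertex. Then $x$ is an isolated singular point of embedding dimension $N$, and $d=N-1$. So $H^{N-1}_\crys(X/k)$ and $H^N_\crys(X/k)$ are infinite dimensional. This gives \cite[Corollary 3.11, Examples 3.12 and 3.13]{Bhatt}, which include ordinary double points of any dimension and cones over plane curves. The restrictions imposed there on the degree and on $p$ are not needed.
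\end{example}

\begin{remark}
Proposition \ref{prop:key} and the non-vanishing of $H^N(K_n)$ for $n \geq N$ hold at any singular closed point, isolated or not. Thus $H^N_\crys(U/k)$ is a direct sum of infinitely many non-zero $R$-modules. By Lemma \ref{lem:basis}, crystalline cohomology over $k$ localises over the Frobenius twist. It follows that the crystalline cohomology of a singular lci $k$-algebra of finite type is never finitely generated over the Frobenius twist of that algebra. This answers the second half of \cite[Question 3.15]{Bhatt} for lci algebras.
\end{remark}

Our argument depends on the basis in Lemma \ref{lem:basis}, and so does not address the following case of the first half of that question.

\begin{question}
Can a proper $k$-variety with an isolated singular point that is not lci have finite dimensional crystalline cohomology over $k$?
\end{question}

\end{document}
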